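# Short proofs of local geometric mixing for Markov chains and the Proximal Sampler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oberdörster (arXiv:2609.28338) proves a general local mixing bound from Dobrushin contraction. He builds on it a local geometric mixing theorem for the Proximal Sampler, or equivalently for ideal Diffusion Path Monte Carlo. We give simpler, mutually independent proofs of both results at full strength. The first is a pointwise induction that needs neither a coupling time nor the coupling inequality. The second consists of two applications of Cauchy–Schwarz and a scalar recursion, with no couplings or exit times. It also squares the contraction factor and removes the finite-variance assumption.

## 1. Results and background

All sets and functions are measurable. We write TV(η,η′) = sup_A (η(A) − η′(A)). Passing to complements shows that this is the usual total variation distance.

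### 1.1 The theorems to be proved

The main result of [1] has a general form (its Theorem 1) and a form for the sampler (its Theorem 7, "Local Geometric Mixing"). We prove both.

Let π be a Markov kernel on a Polish space S, and let Δ be the diagonal of S×S. A *Markovian coupling* of π is a Markov kernel $\bar\pi$ on S×S such that $\bar\pi((x,y),\cdot)$ has marginals π(x,·) and π(y,·).

**Theorem A** ([1, Theorem 1]). *Let μ be an invariant probability measure of π. Let $\bar\pi$ be any Markovian coupling with $\bar\pi(z,\Delta^c)\le 1-\rho$ for all z in a set $\bar D\subseteq S\times S$, where 0 < ρ ≤ 1. Let $\bar T\ge0$ be the first time the $\bar\pi$-chain is outside $\bar D$. Then, for every initial law ν, every coupling $\bar\eta$ of ν and μ, and every n ≥ 0,*

$$\mathrm{TV}(\nu\pi^n,\mu)\le(1-\rho)^n+\mathbb P_{\bar\eta}(\bar T<n).$$

Now let μ be a probability measure on $\mathbb R^d$ and let h > 0. Write $\varphi_x$ for the density of N(x,hI), and put $q=\int\varphi_y\,\mu(dy)>0$. From state x, the *Proximal Sampler* [3] draws z from $\varphi_x$, then draws the next state from the posterior $\varphi_y(z)\mu(dy)/q(z)$. Its kernel is therefore

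$$\pi(x,dy)=k(x,y)\,\mu(dy),\qquad k(x,y)=\int\frac{\varphi_x(z)\varphi_y(z)}{q(z)}\,dz. \tag{1}$$

Since k is symmetric, μπ = μ.

Ideal Diffusion Path Monte Carlo [5] with noising time t = log(1+h) observes $e^{-t/2}z$ in place of z. Rescaling the observation does not change the posterior, so its kernel is also (1).

Let $B_R$ be the closed centred ball of radius R > 0, and set

$$d_n(R)=\sup_{x\in B_R}\mathrm{TV}(\pi^n(x,\cdot),\mu).$$

**Theorem B** ([1, Theorem 7]). *Let π be the kernel (1). Suppose that μ has mean zero, and let $V=\int|y|^2\mu(dy)$.*

*(i) For all R > 0 and n ≥ 0,*

$$d_n(R)\le\Big(\frac R{\sqrt h}\Big)^n+2n\,\mu(B_R^c)^{1/2}\,e^{(V+R^2)/h}.$$

*(ii) Let 0 < ε < 1 and N = ⌈log(2/ε)⌉. Let R′ be the smallest radius R′ ≥ R with $\mu(B_{R'}^c)\le\varepsilon^2/(4eN)^2$. If $h\ge V+e^2R'^2$, then $d_N(R)\le\varepsilon$.*

The conclusion of (ii) says that the ε-mixing time from $B_R$ is at most N. For ε ≥ 1 the mixing time is zero.

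### 1.2 The best previously known proofs

The only proofs of these statements that I know are those in [1]. The sequel [2] restates the product case of Theorem A and refers to [1] for its proof. The underlying strategy, coupling until exit from a good set, appears earlier in Eberle [7] and in Bou-Rabee and Oberdörster [8].

Other results on the sampler address different settings. Functional inequalities for μ are assumed in [4]. For mixture targets, [5] and [6] give spectral gaps or weak Poincaré inequalities, which yield mixing from warm starts.

For Theorem A, [1] bounds total variation by the tail of the first meeting time. It then splits off the exit event and estimates the remainder by conditioning on the past. The coupled chains are allowed to separate after meeting. The cited coupling inequality therefore rests on splicing the chains at the meeting time and checking that their laws are preserved (see [9]).

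For Theorem B, [1] combines six ingredients:

1. Theorem A;
2. the existence of a measurable maximal coupling, which is cited;
3. the formula for total variation between Gaussians, also cited, together with data processing;
4. exit-time estimates for two chains (its Proposition 3);
5. a Cauchy–Schwarz bound on one-step exits;
6. a χ² estimate against the smoothed target (its Lemma 8).

### 1.3 What is new

Section 2 proves Theorem A by one pointwise induction. The original argument is already short, and the gain here is that the meeting time, the splicing and the coupling inequality all disappear.

The larger simplification concerns Theorem B. Section 3 proves it directly from (1), without Theorem A and without constructing any stochastic process. The argument gives the following stronger result.

**Theorem C.** *Let μ be any probability measure on $\mathbb R^d$, let h, R > 0, and let π be the kernel (1). Put*

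$$a=e^{-R^2/h},\qquad\delta=\mu(B_R^c),\qquad m=\inf_{x\in B_R}\int e^{-|x-y|^2/h}\mu(dy)\in(0,1].$$

*(i) For all n ≥ 0,*

$$d_n(R)\le(1-a)^n+\min(n,1/a)\sqrt{\delta/m}. \tag{2}$$

*(ii) If 0 < ε < 1, δ ≤ ε²/16 and h ≥ e²R², then $d_n(R)\le\varepsilon$ for all n ≥ ½ log(2/ε).*

Theorem C improves Theorem B in three ways.

- It has no moment or centring assumption, so it covers Cauchy targets, for example.
- The contraction factor R/√h becomes 1 − a ≤ R²/h. This is optimal to first order (§4.2).
- The error term stays bounded as n grows.

For completeness, §4.1 also proves the other Dobrushin bounds of [1], including the one for the Metropolis-adjusted sampler.

**Credit for the ingredients.** The individual tools are known. The contribution is the shorter route through them and the resulting Theorem C. Working with functions instead of trajectories is in the spirit of Hairer and Mattingly [10]. The Gaussian overlap factor in Step 1 below appears, for mixture components, in [5] and [6]. Step 2 is the Gaussian case of Wang's Harnack inequality [11], averaged against the invariant measure in the standard way; [1] also obtains its √δ from Cauchy–Schwarz. Step 3 is the classical Markov–Doeblin argument [12, Chapter V] with an error term. Each is proved below.

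## 2. Proof of Theorem A

Fix a set A ⊆ S, and put

$$u_n(x,y)=\pi^n(x,A)-\pi^n(y,A),\qquad p_n(z)=\mathbb P_z(\bar T<n).$$

We claim that, everywhere on S×S,

$$u_n\le(1-\rho)^n\,\mathbf 1_{\Delta^c}+p_n. \tag{3}$$

This is clear for n = 0. Suppose it holds for n. The claim for n+1 holds on Δ, where $u_{n+1}=0$, and outside $\bar D$, where $p_{n+1}=1$. At the remaining points, the marginal condition gives $u_{n+1}=\bar\pi u_n$, and taking one step of the chain gives $p_{n+1}=\bar\pi p_n$. Hence

$$u_{n+1}=\bar\pi u_n\le(1-\rho)^n\,\bar\pi(\cdot,\Delta^c)+\bar\pi p_n\le(1-\rho)^{n+1}+p_{n+1}.$$

This proves (3). Integrate it against $\bar\eta$, use μπⁿ = μ, and take the supremum over A. ∎

## 3. Proof of Theorems B and C

Write $B=B_R$. For real γ, completing the square gives

$$\int\varphi_x^{\gamma}\varphi_y^{1-\gamma}\,dz=\exp\Big(\frac{\gamma(\gamma-1)|x-y|^2}{2h}\Big). \tag{4}$$

We use γ = ½ and γ = 2.

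### Proof of Theorem C(i)

**Step 1: k ≥ a on B×B.** Since ∫q = 1, Cauchy–Schwarz and (4) give, for x, y ∈ B,

$$k(x,y)=\int\frac{\varphi_x\varphi_y}q\cdot\int q\ \ge\ \Big(\int\sqrt{\varphi_x\varphi_y}\Big)^2=e^{-|x-y|^2/(4h)}\ \ge\ a.$$

**Step 2: $\pi(x,B^c)\le\sqrt{\delta/m}$ for x ∈ B.** Let b(z) ∈ [0,1] be the posterior probability of $B^c$ given z. For every $y\in\mathbb R^d$, Cauchy–Schwarz and (4) give

$$\pi(x,B^c)^2=\Big(\int b\,\varphi_x\Big)^2\le\int b^2\varphi_y\cdot\int\frac{\varphi_x^2}{\varphi_y}\le\pi(y,B^c)\,e^{|x-y|^2/h}.$$

Divide by the exponential and integrate against μ(dy). Since μπ = μ, this yields $m\,\pi(x,B^c)^2\le\delta$.

**Step 3: the recursion.** Fix a set A. Let $g_n=\pi^n(\cdot,A)$ and $M_n=\sup_Bg_n\in[0,1]$. By invariance, $\int g_n\,d\mu=\mu(A)$. For x ∈ B, expanding the product on the right shows that

$$g_{n+1}(x)-a\mu(A)-(1-a)M_n=\int\big(k(x,y)-a\big)\big(g_n(y)-M_n\big)\,\mu(dy).$$

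For y ∈ B the integrand is nonpositive, by Step 1. For y ∉ B it equals $k\,(g_n-M_n)+a\,(M_n-g_n)$, which is at most $k\,(1-M_n)+M_n$. So the integral is at most

$$(1-M_n)\,\pi(x,B^c)+M_n\,\delta\ \le\ \sqrt{\delta/m},$$

by Step 2 and because $\delta\le\sqrt{\delta/m}$. Taking the supremum over x ∈ B gives

$$M_{n+1}-\mu(A)\le(1-a)\big(M_n-\mu(A)\big)+\sqrt{\delta/m}.$$

Iterate from $M_0-\mu(A)\le1$, use $\sum_{j<n}(1-a)^j\le\min(n,1/a)$, and take the supremum over A. This is (2). ∎

### The remaining statements

These follow by substitution in (2). Put s = R²/h.

**Theorem B(i).** We have $1-a\le\min(1,s)\le\sqrt s=R/\sqrt h$. Since μ is centred, $\int|x-y|^2\mu(dy)=|x|^2+V$, so Jensen's inequality gives $m\ge e^{-(V+R^2)/h}$. Thus

$$d_n(R)\le(R/\sqrt h)^n+n\sqrt\delta\;e^{(V+R^2)/(2h)},$$

which implies the stated bound. ∎

**Theorem C(ii).** Restricting the integral that defines m to B gives $m\ge(1-\delta)e^{-4s}$. Since $s\le e^{-2}<1/6$ and δ/(1−δ) ≤ ε²/15,

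$$d_n(R)\le s^n+e^{3s}\sqrt{\frac\delta{1-\delta}}\le e^{-2n}+\varepsilon\sqrt{\frac e{15}}\le\frac\varepsilon2+\frac\varepsilon2 .\qquad∎$$

**Theorem B(ii).** Its hypotheses imply those of Theorem C(ii) for the radius R′. Hence $d_N(R)\le d_N(R')\le\varepsilon$. ∎

## 4. Complements

Nothing in this section is needed for Theorems A, B or C.

### 4.1 The product bound and the Metropolis-adjusted sampler

The next bound, with ν′ = μ invariant, is [1, Corollary 2]. There it is deduced from Theorem A using a measurable maximal coupling. We avoid couplings by changing the kernel outside D so that Dobrushin's global argument [13] applies. Comparison with a modified chain is a familiar device; see, for example, [14].

**Proposition D.** *Let π be a Markov kernel on S, let D ⊆ S be nonempty, and let T ≥ 0 be the first time the chain is outside D. Put $\theta=\sup_{x,y\in D}\mathrm{TV}(\pi(x,\cdot),\pi(y,\cdot))$. For all initial laws ν, ν′ and all n ≥ 0,*

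$$\mathrm{TV}(\nu\pi^n,\nu'\pi^n)\le\theta^n+\mathbb P_\nu(T<n)+\mathbb P_{\nu'}(T<n).$$

*Proof.* Fix x₀ ∈ D. Let K(x,·) equal π(x,·) for x ∈ D, and π(x₀,·) otherwise. Any two of the laws K(x,·) are within θ in total variation. Hence osc(Kf) ≤ θ osc(f) for bounded f, where osc = sup − inf. In particular, osc Kⁿ(·,A) ≤ θⁿ for every set A.

Let $w_n=|\pi^n(\cdot,A)-K^n(\cdot,A)|$ and $p_n(x)=\mathbb P_x(T<n)$. Then $w_n\le p_n$ by induction: $w_0=0$, outside D we have $p_{n+1}=1$, and on D we have $w_{n+1}\le\pi w_n\le\pi p_n=p_{n+1}$. Therefore

$$\pi^n(x,A)-\pi^n(y,A)\le\theta^n+p_n(x)+p_n(y).$$

Integrate against ν⊗ν′ and take the supremum over A. ∎

Theorems 5 and 11 of [1] concern ideal and Metropolis-adjusted Diffusion Path Monte Carlo with invariant law μ. They assert the bound of Proposition D, with ν′ = μ and with θ replaced by

$$\frac{\operatorname{diam}D}{2\sqrt{e^t-1}}+2r. \tag{5}$$

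Here r is the supremum over D of the rejection probability, and r = 0 for the ideal sampler. It remains to check that θ is at most (5). We follow the triangle-inequality argument noted in [1].

In both samplers, the proposal from x is obtained by drawing from a Gaussian N(cx,σ²I) and then applying a Markov kernel that does not depend on x. In both cases $\sigma^2/c^2\ge e^t-1$:

- For the ideal sampler, $c=e^{-t/2}$ and σ² = 1 − c².
- The adjusted sampler takes J = t/τ Euler steps x ↦ (1 − τ/2)x + √τ ξ, with independent standard Gaussians ξ and 0 < τ < 2. So $c=(1-\tau/2)^J\le e^{-t/2}$. Also $\sigma^2=\tau\sum_{j<J}(1-\tau/2)^{2j}\ge1-c^2$, because τ ≥ 1 − (1 − τ/2)².

Let f and g be the Gaussian densities for starting points x, y ∈ D, and let $\beta=\int\sqrt{fg}$. Cauchy–Schwarz and (4), with variance σ², give

$$\frac12\int|f-g|=\frac12\int|\sqrt f-\sqrt g|\,(\sqrt f+\sqrt g)\le\sqrt{1-\beta^2}\le\frac{c\,|x-y|}{2\sigma}\le\frac{\operatorname{diam}D}{2\sqrt{e^t-1}}.$$

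Applying a common kernel does not increase total variation. Rejection changes each of the two laws by at most r. Thus θ is at most (5), and both theorems follow. ∎

### 4.2 The contraction factor is optimal to first order

Take d = 1, let μ be uniform on {−R, R}, and put s = R²/h. Then δ = 0, so (2) reads $d_n(R)\le(1-e^{-s})^n$.

Started at R, the chain has two states and switches with probability k(R,−R)/2. Substituting $\varphi_{\pm R}(z)=\varphi_0(z)e^{\pm Rz/h-s/2}$ in (1) shows that its second eigenvalue is

$$\lambda=1-k(R,-R)=1-e^{-s/2}\,\mathbb E\,\mathrm{sech}(\sqrt s\,Z),\qquad Z\sim N(0,1).$$

Hence $d_n(R)\ge\lambda^n/2$. Since sech u = 1 − u²/2 + O(u⁴) uniformly in u, we have λ = s + O(s²) as s → 0. This matches $1-e^{-s}=s+O(s^2)$.
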